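\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainresult}{Main Result}
\numberwithin{equation}{section}

\title{The unit distance problem in even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
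We determine the maximum number of unit distances among $n$ points of $\R^d$ for every even $d\ge6$ and every $n$. For $n\ge d+3$ the maximum is attained by Lenz's construction on $d/2$ orthogonal circles, and this threshold is best possible. Swanepoel had obtained the same value for $n$ sufficiently large in terms of $d$. With the work of Brass and van Wamelen in dimension four, this determines Erd\H{o}s's unit distance function in all even dimensions other than two. Sets on a sphere of radius $1/\sqrt2$ are treated by a random partition into $d$ classes and the integrality of the class sizes. For all other sets we prove rank bounds for sparse Gram matrices in Lorentzian space.
\end{abstract}

\section{Introduction}

Let $u_d(n)$ be the largest number of pairs at distance one in a set of $n$ points of $\R^d$. Erd\H{o}s asked for this function in the plane in 1946~\cite{E46} and in higher dimensions in 1960~\cite{E60}; see~\cite[Chapter~5]{BMP} for a survey. From dimension four on it grows quadratically, because of an observation of Lenz. Take $p=\lfloor d/2\rfloor$ concentric circles of radius $1/\sqrt2$ in mutually orthogonal planes. Points on different circles are at distance one, so $u_d(n)\ge t_p(n)$, the number of edges of the balanced complete $p$-partite graph on $n$ vertices.

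Erd\H{o}s~\cite{E60} showed that $u_d(n)=t_p(n)+o(n^2)$ for $d\ge4$. For odd $d$ the error term has order $n^{4/3}$, by a theorem of Erd\H{o}s and Pach~\cite{EP}, and its exact value depends on the unit distance problem on two-dimensional spheres. For even $d$ exact results are available. Erd\H{o}s~\cite{E67} proved that $u_d(n)=t_p(n)+n$ when $n$ is a sufficiently large multiple of $2d$. Brass~\cite{Brass} and van Wamelen~\cite{vW} settled dimension four for all $n$: if $n\ge5$, then $u_4(n)=t_2(n)+n$ when $8$ or $10$ divides $n$, and $u_4(n)=t_2(n)+n-1$ otherwise. For even $d\ge6$, Swanepoel~\cite[Corollary~2]{Swan} found the value of $u_d(n)$ for all $n$ beyond an unspecified threshold depending on $d$. Our first result gives the whole function.

\begin{mainresult}[Theorem~\ref{thm:main}]\label{main:all}
Let $d=2p\ge6$. For every $n\ge d+3$,
\begin{equation}\label{eq:formula}
u_d(n)=t_p(n)+n-\min\{p,\dist(n,2d\Z)\}.
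\end{equation}
The remaining values are $u_d(n)=\binom n2$ for $n\le d+1$ and $u_d(d+2)=\binom{d+2}2-1$.
\end{mainresult}

For example, $u_6(n)=33,41,50,60,68$ for $n=9,\ldots,13$. At $n=d+1$ and $n=d+2$ the right side of \eqref{eq:formula} is too small by one, so the threshold cannot be lowered. We determine the maximum only, and do not classify the sets that attain it.

Swanepoel's argument rests on the Erd\H{o}s--Simonovits stability theorem, which needs many points. We work instead with the pairs that are \emph{not} at distance one. Call a sphere of radius $1/\sqrt2$ in $\R^d$ a \emph{Lenz sphere}. Two of its points are at distance one exactly when their position vectors from the center are orthogonal. On such a sphere there are no exceptional values of $n$.

\begin{mainresult}[Corollary~\ref{cor:sphere} and Lemma~\ref{lem:lenz}]\label{main:sphere}
Let $d=2p\ge2$. For every $n\ge1$, the maximum number of orthogonal pairs among $n$ distinct unit vectors in $\R^d$ is the right side of \eqref{eq:formula}.
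\end{mainresult}

To prove this, we split the vectors at random into $d$ classes, so that the expected sum of the squared class sizes is at most a weighted count of nonorthogonal pairs. The classes are built around random pivots. They are analyzed by symmetrizing over triples, as in the clustering algorithm of Ailon, Charikar, and Newman~\cite{ACN}. Since class sizes are integers, the balanced partition is extremal, and this produces the periodic term in \eqref{eq:formula}. Zhang~\cite{Zhang} uses the same passage from pair sums to squares of integer occupancies to bound energies on finite tori.

Most of the work concerns sets that lie on no Lenz sphere. The matrix $(1-|x-y|^2)$ is the Gram matrix of vectors in a Lorentzian space of dimension $d+2$. These vectors form an indefinite version of an orthogonal representation~\cite{LSS}, and any three of them are linearly independent. We must show that this independence makes up for the two extra dimensions. After deleting points, we may assume that each row of the matrix has at most $k$ nonzero entries. For $k<d$ we count nonzero coordinates with respect to a basis that induces a connected graph. For $k\ge d$ we compare subspaces with their orthogonal complements, using a recursion of the kind introduced by Johnson~\cite{Johnson} for constant weight codes. The two ranges meet exactly, including for $d=6$. No computer calculation is needed.

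Section~\ref{sec:prelim} describes the construction and the Lorentzian model, and Section~\ref{sec:sphere} treats Lenz spheres. The two rank bounds are proved in Sections~\ref{sec:small} and~\ref{sec:large}. Section~\ref{sec:final} combines them.

\section{Preliminaries}\label{sec:prelim}

For a finite set $X\subset\R^d$, let $e(X)$ be the number of unordered pairs of distinct points whose distance is not one. Put
\[
\varphi(a)=a(a-1)-\lfloor a/2\rfloor,\qquad
F_d(n)=\min\Bigl\{\sum_{i=1}^d\varphi(a_i):a_i\in\Z_{\ge0},\ \sum_{i=1}^da_i=n\Bigr\}.
\]
The difference $k_j=\varphi(j+1)-\varphi(j)$ equals $2j$ for even $j$ and $2j-1$ for odd $j$. These differences increase, so the minimum is attained when the $a_i$ differ by at most one. For either parity of $j$ we have $jk_j-\varphi(j)=k_j(k_j+3)/4$. Hence
\begin{equation}\label{eq:F}
F_d(n)=k_jn-\frac{d\,k_j(k_j+3)}4\qquad(jd\le n\le(j+1)d).
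\end{equation}
In particular, $F_d(n)=n-d$ for $d\le n\le2d$. The following construction is that of~\cite{E67,Swan}.

\begin{lemma}\label{lem:lenz}
Let $d=2p$. A Lenz sphere in $\R^d$ contains an $n$-point set $X$ with $e(X)=F_d(n)$, and $\binom n2-F_d(n)$ equals the right side of \eqref{eq:formula}.
\end{lemma}

\begin{proof}
Divide the points as equally as possible among the $p$ circles. On a circle with $m$ points, take $\lfloor m/4\rfloor$ inscribed squares and $m-4\lfloor m/4\rfloor$ consecutive vertices of another. This circle carries $m$ unit distances if $4\mid m$, and $m-1$ otherwise. The number of circles with $4\nmid m$ is $\min\{p,\dist(n,2d\Z)\}$, which gives the count in \eqref{eq:formula}. Checking the four residues of $m$ shows that the number of other pairs on the circle is $\varphi(\lceil m/2\rceil)+\varphi(\lfloor m/2\rfloor)$. The resulting $d$ arguments of $\varphi$ differ by at most one, so $e(X)=F_d(n)$.
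\end{proof}

Now let $E$ be a finite-dimensional real vector space with a nondegenerate symmetric bilinear form having at most one negative eigenvalue. A \emph{null vector} is a nonzero $\nu$ with $\ip\nu\nu=0$. Two orthogonal null vectors of $E$ are proportional.

\begin{definition}
A \emph{system} is a finite set $X\subset E$ such that $\ip xx=1$ for all $x\in X$ and every subset of at most three vectors is linearly independent. Two vectors are \emph{linked} if they are not orthogonal. A system is \emph{$k$-sparse} if each of its vectors is linked to at most $k$ of its vectors, itself included.
\end{definition}

We regard a system as a graph whose edges are the linked pairs of distinct vectors, and write $e(X)$ for the number of edges. Thus $k$-sparse means that all degrees are at most $k-1$. The \emph{rank} of $X$ is the dimension of its span, and $g(X)$ denotes the rank of its Gram matrix. The function $g$ is additive over connected components.

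The \emph{radical} of $X$ is $\spn X\cap(\spn X)^\perp$. If it is zero, then $X$ is \emph{nondegenerate} and $g(X)=\rank X$. Otherwise it is spanned by a null vector, and $g(X)=\rank X-1$. The components of a nondegenerate system are nondegenerate.

\begin{lemma}\label{lem:witness}
Let $X$ be a nondegenerate system, and let $Y\subset X$ have radical $\R\nu\ne0$. Then some $z\in X$ satisfies $\ip z\nu\ne0$. Every such $z$, called a \emph{witness} for $Y$, has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The system $Y\cup\{z\}$ is nondegenerate of rank $\rank Y+1$, and the orthogonal complement of its span is positive definite.
\item If $Z\subset X$ is orthogonal to $\nu$, then $g(Z)\le\rank X-2$. Every degenerate subset of $Z$ has radical $\R\nu$ and contains a vector linked to $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $z$ exists because $\nu$ is not in the radical of $X$. A vector in the radical of $Y\cup\{z\}$ is orthogonal to $\nu$, so it lies in $\spn Y$. It is then a multiple of $\nu$ orthogonal to $z$, hence zero. A nondegenerate space containing a null vector contains a vector of negative square, and (i) follows. The form on $\spn X\cap\nu^\perp$ has rank $\rank X-2$, and its only null vectors are the multiples of $\nu$. This gives (ii).
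\end{proof}

To pass from points to systems we use the standard lift of M\"obius geometry. Give $\R^d\times\R\times\R$ the form $\ip{(a,s,t)}{(a',s',t')}=a\cdot a'+st'+ts'$, of signature $(d+1,1)$, and put $v(x)=(\sqrt2\,x,\,1,\,\tfrac12-|x|^2)$. Then
\[
\ip{v(x)}{v(y)}=1-|x-y|^2.
\]

\begin{lemma}\label{lem:lift}
For a finite set $X\subset\R^d$, the set $v(X)$ is a system of rank at most $d+2$ with $e(X)$ edges. If $X$ lies on no Lenz sphere, then $v(X)$ is nondegenerate.
\end{lemma}

\begin{proof}
A linear relation among three lifts forces the points to be collinear. On a line, the functions $1,\tau,\tau^2$ of an affine parameter are linear in $v(x)$, so the relation is trivial. Suppose that a null vector $\nu=(a,s,t)$ is orthogonal to the nonempty set $v(X)$. If $s=0$, then $a=0$ and $\ip\nu{v(x)}=t\ne0$. We may therefore scale $\nu$ to the form $(\sqrt2\,o,1,-|o|^2)$. Then $\ip\nu{v(x)}=\frac12-|x-o|^2$, so $X$ lies on a Lenz sphere.
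\end{proof}

For a point set or a system, define
\[
V_k(X)=k|X|-e(X).
\]
In view of \eqref{eq:F}, our aim for sets on no Lenz sphere is the inequality $V_k(X)\le dk(k+3)/4$.

\section{Sets on a Lenz sphere}\label{sec:sphere}

For nonzero Euclidean vectors $x,y$, let $w(x,y)$ be $1$ if they are parallel, $0$ if they are orthogonal, and $1/2$ otherwise.

\begin{theorem}\label{thm:partition}
Every finite family $X$ of nonzero vectors in $\R^d$, with repetitions allowed, has a random partition into possibly empty classes $A_1,\ldots,A_d$ that never separates parallel vectors and satisfies
\[
\E\sum_{i=1}^d|A_i|^2\le\sum_{x,y\in X}w(x,y).
\]
\end{theorem}

\begin{proof}
We use induction on $d$. The cases $d=1$ and $X=\varnothing$ are clear. Choose $x\in X$ uniformly at random. In each plane containing the line $\R x$, the lines through the origin fall into orthogonal pairs. From the pair containing $\R x$, select $\R x$. From each other pair, select one line by an independent fair coin. Only finitely many coins matter.

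Let $A=A_d$ consist of the vectors on selected lines. Given $x$, we have $\Pr(y\in A)=w(x,y)$. Every $y\notin A$ has a nonzero projection $y'$ onto $x^\perp$, and we partition these projections by induction. Parallel vectors stay together. With probabilities conditional on $x$, put
\[
C_x(y,z)=\Pr(y,z\in A)+\Pr(y,z\notin A)\,w(y',z'),
\]
where the last term is zero if $y'$ or $z'$ vanishes. Then $\E\sum_i|A_i|^2\le|X|^{-1}\sum_{x,y,z}C_x(y,z)$. It therefore suffices to prove, for all triples,
\begin{equation}\label{eq:triple}
C_x(y,z)+C_y(z,x)+C_z(x,y)\le w(y,z)+w(z,x)+w(x,y).
\end{equation}

Suppose that $x,y,z$ lie in a plane. Then $C_x(y,z)$ is the probability that both or neither of $y,z$ belong to $A$. This is $1$ for parallel vectors and $0$ for orthogonal vectors. In the remaining case their lines belong to different pairs, at least one of which is decided by a coin, and the probability is $1/2$. Thus \eqref{eq:triple} is an equality.

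Suppose that $x,y,z$ are linearly independent. The events $y\in A$ and $z\in A$ are independent, and $w(y',z')\le1/2$. Hence $C_x(y,z)\le3/8$ if $x$ is orthogonal to neither of $y,z$, and $C_x(y,z)\le1/4$ if it is orthogonal to exactly one. If the triple has no orthogonal pair, the left side of \eqref{eq:triple} is at most $9/8$ and the right side is $3/2$. If it has exactly one, the left side is at most $7/8$ and the right side is $1$.

Otherwise one vector, say $z$, is orthogonal to the other two. Then $C_z(x,y)=w(x,y)$. With pivot $x$ we have $z\notin A$ and $y'\perp z$, so $C_x(y,z)=0$. Likewise $C_y(z,x)=0$.
\end{proof}

\begin{corollary}\label{cor:sphere}
Let $Y$ be a finite subset of a Lenz sphere in $\R^d$. Then $e(Y)\ge F_d(|Y|)$. If $z$ is a point off that sphere, then for every $k\ge1$,
\begin{equation}\label{eq:onepoint}
V_k(Y\cup\{z\})\le\frac{d(k+1)^2}4+k.
\end{equation}
\end{corollary}

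\begin{proof}
Take the center as origin, and let $q$ be the number of antipodal pairs in $Y$. Then $\sum_{x,y\in Y}w(x,y)=|Y|+e(Y)+q$, so Theorem~\ref{thm:partition} gives
\[
e(Y)+q\ge\E\sum_{i=1}^d|A_i|(|A_i|-1).
\]
Antipodal pairs are disjoint and are never separated. Hence $q\le\sum_i\lfloor|A_i|/2\rfloor$ for every outcome, and $e(Y)\ge\E\sum_i\varphi(|A_i|)\ge F_d(|Y|)$.

For $y$ on the sphere, $|z-y|^2+|z+y|^2=2|z|^2+1\ne2$. So $z$ is at distance one from at most one point of each antipodal pair, and $e(Y\cup\{z\})\ge e(Y)+q$. Now \eqref{eq:onepoint} follows from $ka-a(a-1)\le(k+1)^2/4$.
\end{proof}

\section{Systems of small degree}\label{sec:small}

We first bound the size of a connected system. Degenerate systems must be included, because they can arise when vectors are deleted. In the next two lemmas, $C$ is a connected system and $r=g(C)$. If $C$ is nondegenerate, put $h=0$. If it is degenerate, fix a vector $z\in E$ not orthogonal to its radical, and let $h\ge1$ be the number of vectors of $C$ linked to $z$.

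\begin{lemma}\label{lem:connected}
If $C$ is $k$-sparse and $k\ge4$, then $|C|\le(kr+h)/2$.
\end{lemma}

\begin{proof}
If $r=1$, then $\rank C\le2$ and $|C|\le2$. Assume $r\ge2$. We choose $b_1,\ldots,b_r\in C$ that are independent modulo the radical and induce a connected graph. In the degenerate case take $b_1$ linked to $z$. Having chosen $b_1,\ldots,b_t$ with $t<r$, let $T$ be the space spanned by them and the radical. Some vector of $C\setminus T$ is linked to one of the $b_i$, since otherwise there would be no edge between $C\setminus T$ and $C\cap T$. Take it as $b_{t+1}$.

The functionals $\ip{b_i}{\cdot}$, together with $\ip z\cdot$ in the degenerate case, are coordinates on $\spn C$. The \emph{weight} of a vector is its number of nonzero coordinates. The total weight of $C$ is at most $kr+h$.

No vector of $C$ is in the radical, so each has a nonzero coordinate among the first $r$. Call $i\le r$ \emph{private} if some vector of $C$ has support $\{i\}$. That vector is unique, and it is not one of the $b_j$, whose weights are at least two. Since no three vectors lie in a plane,
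\begin{equation}\label{eq:private}
\text{no vector of $C$ has support $\{i,j\}$ with $i\ne j$ both private.}
\end{equation}

Let $q$ be the number of nonprivate indices and $m$ the number of edges among the $b_i$. Let $\varepsilon$ be the number of $b_i$ linked to $z$, with $\varepsilon=0$ in the nondegenerate case. Let $\eta$ be the number of other vectors of $C$ with weight at least three. Summing weights gives
\begin{align*}
kr+h&\ge(r+2m+\varepsilon)+2(|C|-r)-(r-q)+\eta\\
&=2|C|+2(m-r)+\varepsilon+q+\eta.
\end{align*}
We are done unless the $b_i$ induce a tree and $\varepsilon+q+\eta\le1$.

In that case some leaf $b_i$ is not linked to $z$. Its support is $\{i,i'\}$, where $b_{i'}$ is its neighbor, so $q\ge1$ by \eqref{eq:private}. Hence $q=1$, $\varepsilon=\eta=0$, and $C$ is nondegenerate. Let $j$ be the nonprivate index. By \eqref{eq:private}, every edge at a leaf contains $b_j$, so the tree is a star with center $b_j$. Every vector of $C$ other than $b_j$ now has weight at most two, and its support lies in $\{i,j\}$ for some $i\ne j$. Each of these $r-1$ planes contains at most two vectors. Thus $|C|\le2r-1\le kr/2$.
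\end{proof}

The conclusion fails for $k=3$, because a cycle of length five can have rank three. The next lemma absorbs this exception.

\begin{lemma}\label{lem:four}
If $C$ is $4$-sparse, then $V_4(C)\le5r+5h/2$.
\end{lemma}

\begin{proof}
A system inducing a path on $m$ vertices has $g\ge m-1$, since deleting the first row and last column of its Gram matrix leaves a nonsingular triangular matrix. Consequently a cycle on $m$ vertices has $g\ge m-2$.

Suppose first that $C$ contains an induced five-cycle of rank three. Then $r\ge3$. Any other vector linked to the cycle is linked to at least three of its vectors, and at most five edges leave the cycle. So either $C$ is the cycle and $V_4(C)=15$, or $C$ has one further vector $y$, of degree three, and $V_4(C)=16$. In the latter case $y$ is outside the span of the cycle. Otherwise a vector of the cycle would be orthogonal to three vectors of this three-dimensional space, and these would be dependent. Hence $r=4$ or $h\ge1$, and the bound holds.

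Now suppose that there is no such cycle. Delete vertices of degree three one at a time until none is left, and call the result $C'$. This does not change $V_3$, so Lemma~\ref{lem:connected} gives
\[
V_4(C)=|C|+V_3(C')\le2r+h/2+V_3(C').
\]
It remains to prove $V_3(C')\le3r+2h$.

A component $D$ of $C'$ with $m$ vertices is a path with $V_3(D)=2m+1$ or a cycle with $V_3(D)=2m$. Its rank is at least $\min(m,3)$, and at least four if it is a five-cycle. Together with the bounds on $g$ above, this gives
\[
V_3(D)\le3g(D)\ \text{ if $D$ is nondegenerate},\qquad
V_3(D)\le3g(D)+2\ \text{ otherwise}.
\]
Thus $V_3(C')\le3g(C')+2s$, where $s$ is the number of degenerate components. If $s=0$ we are done. If $C$ is degenerate, these components have the same radical as $C$. Each then contains a vector linked to $z$, so $s\le h$. Finally, suppose that $C$ is nondegenerate and $s>0$. The radical of one degenerate component is orthogonal to $C'$, and a witness in $C$ has degree at most three. Lemma~\ref{lem:witness}(ii) gives $g(C')\le r-2$ and $s\le3$, so $V_3(C')\le3r$.
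\end{proof}

\begin{proposition}\label{prop:small}
Let $k\ge4$. A nondegenerate $k$-sparse system $X$ of rank at most $\rho$ satisfies
\[
V_k(X)\le\frac{\rho k(k+1)}4.
\]
\end{proposition}

\begin{proof}
Put $X_k=X$. For $i=k-1,\ldots,4$, obtain an $i$-sparse system $X_i$ from $X_{i+1}$ by deleting vertices of degree $i$ one at a time. Then $V_i(X_{i+1})=V_i(X_i)$, and therefore
\[
V_k(X)=V_4(X_4)+\sum_{i=5}^k|X_i|.
\]
If $X_i$ is nondegenerate, the two lemmas applied to its components give $|X_i|\le i\rho/2$, and $V_4(X_4)\le5\rho$ when $i=4$. These bounds sum to $\rho k(k+1)/4$, which settles the case where all $X_i$ are nondegenerate.

Otherwise let $j<k$ be the largest index with $X_j$ degenerate, and take a witness $z\in X_{j+1}$. It is linked to at most $j$ vectors of $X_j$. For $i\le j$, Lemma~\ref{lem:witness}(ii) shows that $g(X_i)\le\rho-2$, and that $z$ can be used for every degenerate component of $X_i$. Hence
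\[
V_4(X_4)\le5\rho-10+\frac{5j}2,\qquad
|X_i|\le\frac{i\rho}2-i+\frac j2\quad(5\le i\le j).
\]
The total is unchanged, because $-10+5j/2+\sum_{i=5}^j(j/2-i)=0$.
\end{proof}

\section{Systems of large degree}\label{sec:large}

In this section $X$ is a nondegenerate $k$-sparse system of rank at most $\rho$, where $\rho\ge5$ and $k\ge6$. We bound $n=|X|$. Replacing $E$ by $\spn X$ and adjoining orthonormal vectors in new dimensions, we may assume that $X$ spans $E$ and $\dim E=\rho$.

For $A\subset X$, let $A^\circ$ be the set of vectors of $X$ orthogonal to all of $A$. It is disjoint from $A$ and has rank at most $\rho-\rank A$. There are at most $k|A|$ linked pairs in $X\times A$, and all our estimates come from counting them.

Let $f(r)$ be the largest size of a subset of $X$ of rank at most $r$. Thus $f(r)=r$ for $r\le2$, and $f(\rho)=n$. Removing from a set the vectors linked to one of its members lowers its rank, so $f(r)\le f(r-1)+k$. If $A$ has rank $r$ and size $f(r)$, every vector outside $A^\circ$ is linked to at least $f(r)-f(r-1)$ vectors of $A$. Hence
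\begin{equation}\label{eq:J}
\bigl(f(r)-f(r-1)\bigr)\bigl(n-f(\rho-r)\bigr)\le kf(r)\qquad(1\le r\le\rho).
\end{equation}
This is trivial if there is no such $A$, since then $f(r)=f(r-1)$. We often use it in the form $f(r-1)\ge f(r)\bigl(1-k/(n-f(\rho-r))\bigr)$.

Put $c=f(3)$, so that $3\le c\le k+2$. Fix a set $P$ of rank three and size $c$, and put
\[
Q=P^\circ,\qquad R=X\setminus(P\cup Q).
\]
Every vector outside $Q$ is linked to at least $c-2$ vectors of $P$, so
\begin{equation}\label{eq:Q}
n-|Q|\le\frac{kc}{c-2}.
\end{equation}
For $z\notin P$, the set $Q_z=(P\cup\{z\})^\circ$ has rank at most $\rho-4$ and size at least $|Q|-k$. A vector $z\in R$ is linked to itself and to at least $c-2$ vectors of $P$, which improves this to
\begin{equation}\label{eq:Qz}
|Q_z|\ge|Q|-k+c-1\qquad(z\in R).
\end{equation}
It follows that
\begin{equation}\label{eq:star}
n-f(\rho-4)\le
\begin{cases}3k-3,&c=4,\\ 8k/3-4,&c=5.\end{cases}
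\end{equation}
Indeed, if $R\ne\varnothing$ this comes from \eqref{eq:Q} and \eqref{eq:Qz}. If $R=\varnothing$, taking $z\in Q$ gives the bound $k+c$, which is smaller.

We begin with rank eight, which corresponds to $\R^6$.

\begin{proposition}\label{prop:eight}
If $\rho=8$ and $k\ge6$, then $n\le3k+3$.
\end{proposition}

\begin{proof}
Suppose that $n\ge3k+4$.

\emph{The case $c\ge6$.} If $R\ne\varnothing$, choose $z\in R$, taking a witness for $P$ if $P$ is degenerate. A witness does lie in $R$, since both $P$ and $Q$ are orthogonal to the radical of $P$. If $R=\varnothing$, then $P$ is nondegenerate, and we choose $z\in Q$. In either case $\spn Q_z\cap\spn P=0$. So the vectors of $Q$ orthogonal to a subset of $Q_z$ of rank $t$ have rank at most $5-t$. There is at most one such vector for $t=4$, and there are at most two for $t=3$.

If $Q_z$ has rank four, at least $|Q|-1$ vectors are not orthogonal to it. One of them is linked to at most $k|Q_z|/(|Q|-1)$ of its vectors. Thus, whatever its rank, $Q_z$ has a subset $S$ of rank at most three with
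\[
|S|\ge|Q_z|\Bigl(1-\frac k{|Q|-1}\Bigr).
\]
If $|S|\ge3$, counting the linked pairs in $Q\times S$ gives
\begin{equation}\label{eq:S}
(|S|-2)(|Q|-2)\le k|S|.
\end{equation}
If $R\ne\varnothing$, then $|Q|\ge3k/2+4$ and $|Q_z|\ge k/2+9$, so
\[
|S|\ge\frac{(k+18)(k+6)}{6(k+2)}=5+\frac{k^2-6k+48}{6(k+2)}>5.
\]
Now \eqref{eq:S} gives $|Q|-2\le3k/2$, a contradiction. If $R=\varnothing$, then $|Q|=n-c\ge2k+2$ and $|S|\ge(k+2)(k+1)/(2k+1)>4$. Then \eqref{eq:S} gives $|Q|-2\le5k/3$, again a contradiction.

\emph{The case $c\le5$.} Put $a=f(4)\le k+c$. We first bound $a$ from below.
\begin{itemize}
\item If $c=3$, then $f(7)\ge n-k\ge16$, and \eqref{eq:J} gives $f(r-1)>\frac23f(r)$ for $r=7,6,5$. So $f(6)\ge11$, $f(5)\ge8$, and $a\ge6$.
\item If $c=4$, then $f(5)\ge|Q|\ge k+4\ge10$, and \eqref{eq:J} gives $a\ge\frac23f(5)$. So $a\ge7$.
\item If $c=5$ and $k\ge7$, then $f(5)\ge|Q|\ge14$, and $a\ge14(2k-1)/(3k-1)>9$. If $c=5$ and $k=6$, then \eqref{eq:star} gives $a\ge n-12$. In both cases $a\ge10$.
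\end{itemize}
The function $\psi(x)=(x-c)(n-x)-kx$ is concave, and $\psi(a)\le0$ by \eqref{eq:J}. At the three lower bounds $6,7,10$, its values are at least $3k-6$, $2k-9$, and $5k-30$, respectively. At the upper bound, $\psi(k+c)\ge k(k+4-2c)$. This leaves only
\[
k=6,\qquad c=5,\qquad n=22,\qquad a\in\{10,11\},
\]
and here $\psi(a)=0$.

Let $A$ have rank four and size $a$. Equality in \eqref{eq:J} means that $|A^\circ|=a$, and that each vector outside $A^\circ$ is linked to exactly $a-5$ vectors of $A$. If $a=11$, then $A$ induces a $5$-regular graph on eleven vertices, which is impossible. If $a=10$, then $A^\circ$ has rank four, and $(A^\circ)^\circ=A$ by maximality of $A$. A vector outside $A\cup A^\circ$ is then linked to at least five vectors of each of these sets, contradicting $k=6$.
\end{proof}

The induction on the rank needs three more base cases.

\begin{lemma}\label{lem:base}
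If $5\le\rho\le8$ and $k\ge8$, then $n\le(\rho-2)k/2+4$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:eight} covers $\rho=8$. Suppose that $n\ge(\rho-2)k/2+9/2$.

Let $\rho=5$. By \eqref{eq:J},
\[
c\ge(n-k)\Bigl(1-\frac k{n-1}\Bigr)\ge\frac{(k+9)(k+7)}{6k+14}>4,
\qquad n-2\le\frac{kc}{c-2}.
\]
Thus $n-2\le5k/3$, which forces $k\ge15$. The lower bound on $c$ then exceeds five. So $n-2\le3k/2$, a contradiction.

Let $\rho=6$. Then $|Q|\le c$, so $n\le c+kc/(c-2)$. This convex function of $c$ equals $2k+4$ at $c=4$ and at $c=k+2$. Hence $c=3$. But $f(5)\ge k+5$, and two uses of \eqref{eq:J} give $c>(k+5)/4>3$.

Let $\rho=7$. If $c=3$, four uses of \eqref{eq:J} give $3\ge(3/5)^4n$, which is false for $n\ge25$. If $c\in\{4,5\}$, then $k/(n-c)<4/9$, so \eqref{eq:J} gives $f(4)\le8$. By \eqref{eq:Q}, $n\le8+2k\le5k/2+4$, a contradiction.

There remains $\rho=7$ with $c\ge6$. Here $|Q|>k+4$. If $R\ne\varnothing$, then \eqref{eq:Qz} gives a set of rank at most three with more than $c$ vectors. So $R=\varnothing$, the set $Q$ lies in a nondegenerate space of dimension four, and $|Q|=n-c\ge3k/2+5/2$. For $z\in Q$, the set $Q_z$ has more than six vectors and rank three, and $z$ is the only vector of $Q$ orthogonal to it. Counting linked pairs in $Q\times Q_z$ gives $|Q|-1\le3k/2$, a contradiction.
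\end{proof}

In higher rank we split off subsets that are linked to few vectors. Call $A\subset X$ \emph{thick} if its rank $r$ is at least three and every subset of smaller rank omits at least $2|A|/r$ of its vectors. Every vector outside $A^\circ$ is then linked to at least $2|A|/r$ vectors of $A$, so
\begin{equation}\label{eq:thick}
n\le|A^\circ|+\frac{rk}2.
\end{equation}
A thick set has more than $r$ vectors, and at least six if $r=3$. Put
\[
\tau(r)=\binom{r+1}2-1=\frac{(r+2)(r-1)}2.
\]

\begin{lemma}\label{lem:thin}
Let $r\ge2$. A subset of $X$ of rank at most $r$ with no thick subset has at most $\tau(r)$ vectors.
\end{lemma}

\begin{proof}
This holds for $r=2$. A set $A$ of rank $r\ge3$ that is not thick has a subset of smaller rank with more than $(r-2)|A|/r$ vectors. By induction, $|A|<r\tau(r-1)/(r-2)=\binom{r+1}2$.
\end{proof}

\begin{proposition}\label{prop:large}
The following bounds hold.
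\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\rho\ge5$ and $k\ge\max(8,\rho+1)$, then $n\le(\rho-2)k/2+4$.
\item If $\rho\ge8$ is even and $k\ge\rho-2$, then $n\le(\rho-2)(k+1)/2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use induction on $\rho$. The cases $\rho\le8$ have been proved, and for $\rho\ge10$ and $k\ge\rho+1$ part (b) follows from (a). We treat the two remaining settings together:
\begin{align*}
\text{(a)}\quad&\rho\ge9,&&k\ge\rho+1,&&\beta=4;\\
\text{(b)}\quad&\rho\ge10\text{ even},&&\rho-2\le k\le\rho,&&\beta=(\rho-2)/2.
\end{align*}
In both, $k\ge8$ and $\beta\ge4$. Suppose for a contradiction that
\begin{equation}\label{eq:contra}
n>\frac{(\rho-2)k}2+\beta.
\end{equation}

If $Y\subset X$ lies in a nondegenerate subspace of dimension $s$, where $5\le s\le\rho-3$, then
\begin{equation}\label{eq:ind}
|Y|\le\frac{(s-2)k}2+4.
\end{equation}
Indeed, $k\ge s+1$, so part (a) applies by induction if $Y$ is nondegenerate. If $Y$ is degenerate, its rank is less than $s$, and we first add a witness.

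\emph{Step 1: no nondegenerate thick set has rank $r\le\rho-5$.} For such a set $A$, inequality \eqref{eq:ind} applies to $A^\circ$ with $s=\rho-r$. With \eqref{eq:thick}, this contradicts \eqref{eq:contra}.

\emph{Step 2: no degenerate thick set has rank $r\le\rho-4$.} Let $A$ be such a set and $z$ a witness. Then $z\notin A\cup A^\circ$, and $z$ is linked to $\gamma\ge2|A|/r$ vectors of $A$. So $\gamma\ge3$, and $\gamma\ge4$ if $r=3$. The set $Y=(A\cup\{z\})^\circ$ lies in a positive definite space of dimension $s=\rho-r-1$, where $3\le s\le\rho-4$. Also $|A^\circ|\le|Y|+k-1-\gamma$. By \eqref{eq:thick}, a contradiction follows once we show
\begin{equation}\label{eq:Y}
|Y|\le\frac{(s-3)k}2+\beta+1+\gamma.
\end{equation}
All subsets of $Y$ are nondegenerate, so by Step~1 none of rank at most $\rho-5$ is thick.

If $s\le\rho-5$, then $|Y|\le\tau(s)$. Since $\tau$ is convex, it is enough to compare $\tau(s)$ with the right side of \eqref{eq:Y} at $s=3$ and $s=\rho-5$, taking $\gamma=3$. The first comparison is $5\le\beta+4$. For the second, $2\tau(\rho-5)=\rho^2-9\rho+18$. Twice the right side is at least $\rho^2-7\rho+8$ in setting (a), and at least $\rho^2-9\rho+22$ in setting (b).

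If $s=\rho-4$, then $\gamma\ge4$. In setting (a), remove the vectors linked to one vector of $Y$ to obtain
\[
|Y|\le k+\tau(\rho-5)\le k+\frac{(\rho-9)(\rho+1)}2+9\le\frac{(s-3)k}2+9.
\]
In setting (b) we use \eqref{eq:ind}, together with $k/2+4\le\beta+5$. Either way \eqref{eq:Y} holds.

\emph{Step 3: no thick set has rank $\rho-4$.} For such a set $A$, the rank of $A^\circ$ is at most $4\le\rho-5$. Steps~1 and~2 give $|A^\circ|\le\tau(4)=9\le k+4$, and \eqref{eq:thick} contradicts \eqref{eq:contra}.

We conclude that
\begin{equation}\label{eq:incr}
f(r)\le\tau(r),\qquad f(r)-f(r-1)<\frac{2f(r)}r<r+1\qquad(3\le r\le\rho-4).
\end{equation}
In particular $c\le5$ and $f(4)\le9$.

\emph{Step 4: we have}
\begin{equation}\label{eq:gap}
n-f(\rho-4)\ge3k+4-f(4)\ge3k-5.
\end{equation}
In setting (a), \eqref{eq:incr} gives $f(r)-f(r-1)\le r=\tau(r)-\tau(r-1)$. So $f(\rho-4)-f(4)\le\tau(\rho-4)-9$, and it remains to note that
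\[
n-\tau(\rho-4)>\frac{(\rho-2)(k-\rho+5)}2+4\ge3k-5.
\]
The last inequality is an equality at $k=\rho+1$, and its left side grows faster in $k$.

In setting (b), $n\ge n_k:=(\rho-2)(k+1)/2+1$. For $5\le r\le\rho-4$, consider
\[
r\bigl(n_k-\tau(\rho-r)\bigr)-k\tau(r).
\]
At $k=\rho-2$ this equals $\frac12(r^2-5r+2)(\rho-r-2)>0$. It increases with $k$, because $r(\rho-2)/2\ge\tau(r)$. Hence \eqref{eq:J} gives $f(r)-f(r-1)\le r-1$ for these $\rho-8$ values of $r$. Thus $f(\rho-4)-f(4)\le\tau(\rho-4)-9-(\rho-8)$. Finally,
\[
n-\tau(\rho-4)+\rho-8\ge\frac{(\rho-2)(k-\rho+6)}2+\rho-7\ge3k-5,
\]
where the last inequality is an equality at $k=\rho-2$ and again improves with $k$. This proves \eqref{eq:gap}.

\emph{Step 5: each value of $c$ is impossible.} If $c=5$, then \eqref{eq:star} and \eqref{eq:gap} give $3k-5\le8k/3-4$, so $k\le3$. If $c=4$, they give $f(4)\ge7$. Then \eqref{eq:J} with $r=4$ yields $3(3k-5)\le7k$, so $k<8$.

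Let $c=3$. We claim that $4f(r)\le(r+1)^2-4$ for $3\le r\le\rho-4$. This holds at $r=3$. If it holds at $r-1$, then \eqref{eq:incr} gives
\[
4f(r)<\frac{r}{r-2}(r^2-4)=(r+1)^2-1.
\]
The claim follows because a square is $0$ or $1$ modulo four.

Put $u=\rho-2$. Since $n-3>uk/2$, four uses of \eqref{eq:J} now give
\begin{equation}\label{eq:last}
n\Bigl(1-\frac2u\Bigr)^4\le f(\rho-4)\le\frac{(u+1)(u-3)}4.
\end{equation}
For $u=7$ we are in setting (a), so $n>39$. The left side exceeds $10$ and the right side is $8$. For $u\ge8$, put $x=1/u$. Then $(1-2x)^4\ge1-8x+20x^2$, and hence
\[
2(1-2x)^4-(1-3x)\ge(1-5x)(1-8x)\ge0.
\]
In both settings $n>u(u+1)/2$, so \eqref{eq:last} fails here too.
\end{proof}

\section{Unit distances in $\R^d$}\label{sec:final}

The preceding bounds combine into a single family of linear inequalities.

\begin{proposition}\label{prop:linear}
Let $d\ge6$ be even and $k\ge4$. If a finite set $X\subset\R^d$ lies on no Lenz sphere, then
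\[
V_k(X)\le\frac{dk(k+3)}4.
\]
\end{proposition}

\begin{proof}
We use induction on $k$ and, for fixed $k$, on $|X|$. Identify $X$ with its lift.

Suppose that some $z\in X$ has degree at least $k$. Then $V_k(X)\le V_k(X\setminus\{z\})$, so we are done by induction unless $X\setminus\{z\}$ lies on a Lenz sphere. In that case $z$ is off the sphere, and \eqref{eq:onepoint} gives
\[
V_k(X)\le\frac{d(k+1)^2}4+k\le\frac{dk(k+3)}4,
\]
because $d(k-1)\ge4k$.

Otherwise Lemma~\ref{lem:lift} shows that $X$ is a nondegenerate $k$-sparse system of rank at most $d+2$. If $k\le d-1$, Proposition~\ref{prop:small} gives
\[
V_k(X)\le\frac{(d+2)k(k+1)}4\le\frac{dk(k+3)}4.
\]
If $k\ge d$, Proposition~\ref{prop:large}(b) and the induction on $k$ give
\[
V_k(X)=V_{k-1}(X)+|X|\le\frac{d(k-1)(k+2)}4+\frac{d(k+1)}2=\frac{dk(k+3)}4.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:main}
Let $d=2p\ge6$. Then
\[
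u_d(n)=
\begin{cases}
\binom n2,&n\le d+1,\\[2pt]
\binom n2-1,&n=d+2,\\[2pt]
t_p(n)+n-\min\{p,\dist(n,2d\Z)\},&n\ge d+3.
\end{cases}
\]
\end{theorem}

\begin{proof}
A regular simplex gives the first case. Two regular simplices with a common facet give the second, since $\R^d$ has no $d+2$ equidistant points. By Lemma~\ref{lem:lenz}, it remains to prove $e(X)\ge F_d(n)$ for every $n$-point set $X$ with $n\ge d+3$. Corollary~\ref{cor:sphere} does this for sets on a Lenz sphere, so suppose that $X$ lies on none.

If $n\ge2d$, put $j=\lfloor n/d\rfloor$. Then $k_j\ge4$, and the claim follows from Proposition~\ref{prop:linear} with $k=k_j$ and from \eqref{eq:F}.

For $d+3\le n<2d$ we need $e(X)\ge n-d$. Suppose that $n=d+3$ and $e(X)\le2$. Every component of $v(X)$ then has at most three vectors, so it is linearly independent. It is also nondegenerate, by Lemma~\ref{lem:lift}. Hence $g(v(X))=d+3$, which is impossible. Thus every set of $d+3$ points has $e\ge3$. For larger $n$, delete a point that belongs to a pair not at distance one. This lowers $e$ by at least one, and induction on $n$ completes the proof.
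\end{proof}

\end{document}
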